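\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\totau}{\to_\tau}
\newcommand{\rtctau}{\twoheadrightarrow_\tau}
\newcommand{\maybe}{\to_{(\alpha)}}
\newcommand{\bBisim}{\mathrel{\underline{\leftrightarrow}_b}}
\newcommand{\dBisim}{\mathrel{\underline{\rightarrow}_{db}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ThP}{\mathrm{Th}_{\mathrm P}}

\begin{document}
\title{Sharp Expressiveness Results for Positive Hennessy-Milner Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hennessy-Milner Logic with Until (HMLU) is a modal logic for branching bisimulation. Geuvers and Golov isolated a positive fragment, PHMLU, and proved two theorems about it. Boolean combinations of PHMLU formulas express all of HMLU, and in image-finite systems inclusion of PHMLU theories is directed branching bisimilarity.

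We give sharp forms of both theorems. The translation of Geuvers and Golov has a non-elementary blow-up. We show that an HMLU formula of length $n$ has a translation with $O(n^3)$ distinct subformulas and length $2^{O(n\log n)}$. For translation into the just-before logic the bounds are $O(n^2)$ and $2^{O(n)}$. All four bounds are optimal, already with one visible action. We then replace image-finiteness by a necessary and sufficient condition: we determine the states $t$ for which the directed Hennessy-Milner theorem holds against every state $s$ of every system.
\end{abstract}

\maketitle

\noindent
Branching bisimulation~\cite{GW} compares the states of a labelled transition system (LTS) while abstracting from silent steps. In the tradition of Hennessy and Milner~\cite{HM}, De Nicola and Vaandrager~\cite{DV} described it by a modal logic, Hennessy-Milner Logic with Until (HMLU). The modality $\delta\tuple{\alpha}\psi$ of this logic asks for a silent path on which $\delta$ holds throughout, followed by an $\alpha$-step to a state where $\psi$ holds.

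The condition on the whole path is awkward in proofs. Geuvers and Golov~\cite{GG} introduced a positive fragment, PHMLU, in which only the end of the path matters, and proved two theorems. First, each HMLU formula can be rewritten as a Boolean combination of PHMLU formulas. Second, if the LTS is image-finite, then their directed branching bisimilarity $\dBisim$ corresponds to inclusion of PHMLU theories:
\begin{equation}\label{eqn.hm}
s\dBisim t\iff\ThP(s)\subseteq\ThP(t).
\end{equation}
In this paper we determine the cost of the first theorem and the scope of the second.

The rewriting in~\cite{GG} turns a left argument with $k$ disjuncts into at least $k!$ disjuncts, so nested modalities produce a tower of exponentials. We give a translation that runs in polynomial time when equal subformulas of the output are shared, and we prove matching lower bounds. We do the same for the more liberal left-positive formulas of~\cite{GG} and for van Glabbeek's just-before logic~\cite{Spectrum}. For inputs of length $n$, the worst-case cost of the best translation is as follows.
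\begin{center}
\begin{tabular}{l|cc}
target & distinct subformulas & length\\ \hline
Boolean combinations of PHMLU formulas & $\Theta(n^3)$ & $2^{\Theta(n\log n)}$\\
left-positive or just-before formulas & $\Theta(n^2)$ & $2^{\Theta(n)}$
\end{tabular}
\end{center}
Moreover, an input with $m$ modalities needs only $m$ PHMLU formulas, each of depth at most $m$. The idea is to give each state a rank that cannot increase along silent steps and whose parity is the truth value of the input. An until modality turns out to add at most one rank.

For~\eqref{eqn.hm}, we find a condition on $t$ alone that is necessary and sufficient for the equivalence to hold for all states $s$ of all systems. Every image-finite $t$ satisfies it, and so do some states that are not even bisimilar to an image-finite one.

Section~\ref{sec.prelim} recalls the logics. Section~\ref{sec.trans} gives the translation (Theorem~\ref{thm.upper}) and the lower bounds (Theorems~\ref{thm.size}, \ref{thm.exp} and~\ref{thm.fact}). Section~\ref{sec.hm} treats the directed Hennessy-Milner theorem (Theorem~\ref{thm.hm}).

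Our notation is that of~\cite{GG}. An LTS has a set $A$ of visible actions and a silent action $\tau\notin A$, and $\alpha$ ranges over $A\cup\{\tau\}$. The reflexive transitive closure of $\totau$ is $\rtctau$. We write $s\maybe t$ if $s\to_\alpha t$, or if $\alpha=\tau$ and $s=t$. No finiteness is assumed, and states of different systems are compared in their disjoint union.

\section{Modal Logics for Branching Bisimulation}\label{sec.prelim}

\begin{defi}
The formulas of HMLU are generated by
\[
\varphi:=\top\mid\neg\varphi\mid\varphi_1\wedge\varphi_2\mid\varphi_1\tuple{\alpha}\varphi_2 .
\]
The connectives are classical. We have $s\vDash\delta\tuple{\alpha}\psi$ if there is a path $s\rtctau s'\maybe s''$ such that $s''\vDash\psi$ and all states from $s$ up to and including $s'$ satisfy $\delta$. The \emph{just-before logic} has the same syntax, but requires $\delta$ only in $s'$. Two formulas are \emph{equivalent} if they agree in all states of all systems.
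\end{defi}

We use $\bot$ and $\vee$ as usual and write $\tuple{\alpha}\psi$ for $\top\tuple{\alpha}\psi$. In this paper a modality binds more tightly than $\wedge$ and $\vee$ on both sides. A formula is \emph{modal} if its outermost operator is a modality.

\begin{defi}
The formulas of PHMLU are generated by
\[
\varphi:=\top\mid\bot\mid\varphi_1\wedge\varphi_2\mid\varphi_1\vee\varphi_2\mid\varphi_1\tuple{\alpha}(\varphi_2\wedge\neg\varphi_3).
\]
Allowing any HMLU formula on the right of the modality gives the \emph{positive} formulas. A formula is \emph{left-positive} if all its modalities have positive left arguments. We write $\Th(s)$ and $\ThP(s)$ for the sets of HMLU and PHMLU formulas true in $s$.
\end{defi}

Up to De Morgan's laws, these are the notions of~\cite{GG}.

\begin{lem}[\cite{GG}]\label{lem.transfer}
If $\varphi$ is positive, $s\rtctau t$ and $t\vDash\varphi$, then $s\vDash\varphi$. A left-positive formula has the same meaning in HMLU and in the just-before logic.
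\end{lem}

Boolean combinations of PHMLU formulas are left-positive, so we may read them as just-before formulas. The first statement of the lemma clearly also holds for all modal just-before formulas. It further shows that the right argument of a PHMLU modality is \emph{convex}: if it holds at both ends of a silent path, then it holds all along the path.

\begin{defi}
A \emph{branching bisimulation} is a symmetric relation $R$ such that $R(s,t)$ and $s\to_\alpha s'$ imply $t\rtctau t'\maybe t''$ for some $t',t''$ with $R(s,t')$ and $R(s',t'')$. The largest one is written $\bBisim$. We write $s\dBisim t$ if $s\bBisim r$ for some $r$ with $t\rtctau r$.
\end{defi}

Geuvers and Golov define $\dBisim$ coinductively and prove that it has this description in every LTS. We use the standard facts that $\bBisim$ is an equivalence relation and that bisimilar states have the same theory~\cite{DV,GLT}.

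\begin{defi}
The \emph{length} $|\varphi|$ is the number of nodes of the syntax tree of $\varphi$, and $m(\varphi)$ is the number of those that are modalities. The \emph{size} of $\varphi$ is its number of distinct subformulas. Its \emph{depth} is the maximal nesting of modalities, in either argument.
\end{defi}

In translated formulas we count $\bot$ and $\vee$ as single symbols. This affects size and length by a constant factor only.

\section{Translating into Positive Hennessy-Milner Logic with Until}\label{sec.trans}

\subsection{Ladders of positive formulas}

Instead of a disjunctive normal form, we carry a chain of positive formulas through the induction.

\begin{defi}
A \emph{ladder} of \emph{height} $h$ is a sequence $P_1,\dots,P_h$ of positive formulas in which each $P_{k+1}$ entails $P_k$. We put $P_0=\top$ and $P_{h+1}=\bot$. The \emph{rank} of a state is the largest $k$ for which it satisfies $P_k$. The ladder \emph{represents} $\varphi$ with \emph{parity} $e\in\{0,1\}$ if $\varphi$ holds exactly in the states whose rank is $e$ modulo $2$. In other words, $\varphi$ is equivalent to
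\begin{equation}\label{eqn.nf}
\bigvee_{0\le k\le h,\ k\bmod 2=e}(P_k\wedge\neg P_{k+1}).
\end{equation}
\end{defi}

The empty ladder represents $\top$ with parity $0$, and negation only changes the parity. We treat the other two operators in turn.

\begin{lem}\label{lem.and}
Let ladders $P$ and $Q$, of heights $h_1$ and $h_2$, represent $\varphi_1$ and $\varphi_2$. Then $\varphi_1\wedge\varphi_2$ is represented by a ladder $R$ of height $h_1+h_2$. Each $R_k$ is a disjunction of formulas $P_i\wedge Q_j$ with $i,j\le k$, in which no $i$ and no $j$ is used twice.
\end{lem}

\begin{proof}
Let the parities be $e_1$ and $e_2$. Order the grid $\{0,\dots,h_1\}\times\{0,\dots,h_2\}$ componentwise, and call $(i,j)$ true if $i\bmod2=e_1$ and $j\bmod2=e_2$. Let $f(i,j)$ be the largest number of changes of truth value along an increasing sequence from $(0,0)$ to $(i,j)$. Then $f$ is monotone and at most $h_1+h_2$. Also, $f(i,j)$ is even exactly when $(i,j)$ has the truth value of $(0,0)$.

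Let $R_k$ be the disjunction of $P_i\wedge Q_j$ over the minimal points with $f(i,j)\ge k$. A state with ranks $i$ and $j$ has rank $f(i,j)$ in $R$, so $R$ represents the conjunction. Distinct minimal points differ in both coordinates.

Finally, suppose that $f(i,j)\ge k\ge1$ and $i>k$. Some point less than or equal to $(i,j)$ is true, so $e_2\le j$. The sequence $(0,e_2),\dots,(k,e_2)$ has $k$ changes. Hence $f(k,j)\ge k$, and $(i,j)$ is not minimal. The case $j>k$ is symmetric.
\end{proof}

Now consider $\delta\tuple{\alpha}\psi$. If the ladder for $\delta$ has parity $0$, we \emph{pad} it by putting $\top$ in front, which raises the height and all ranks by one. So let $P$ be a ladder of height $h$ that represents $\delta$ with parity $1$. Let $Q$ represent $\psi$, and let $l$ range over the ranks of $Q$ at which $\psi$ holds. For $1\le k\le h$ put $U_k=P_k$ if $k$ is even, and
\begin{equation}\label{eqn.strict}
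U_k=P_{k+1}\ \vee\ \bigvee_l P_k\tuple{\alpha}(Q_l\wedge\neg Q_{l+1})\ \vee\bigvee_{j<k,\ j\text{ odd}}P_k\tuple{\tau}(U_j\wedge\neg P_{j+1})
\end{equation}
if $k$ is odd. These are PHMLU formulas if $P$ and $Q$ consist of PHMLU formulas. When a left-positive result is enough, we use instead the equivalent definition
\begin{equation}\label{eqn.liberal}
U_k=P_{k+1}\ \vee\ P_k\tuple{\alpha}\Psi\ \vee\ P_k\tuple{\tau}V_k,
\end{equation}
where $\Psi=\bigvee_l(Q_l\wedge\neg Q_{l+1})$, $V_1=\bot$ and $V_{j+2}=V_j\vee(U_j\wedge\neg P_{j+1})$.

\begin{lem}\label{lem.until}
The sequence $U_1,\dots,U_h$ is a ladder that represents $\varphi=\delta\tuple{\alpha}\psi$ with parity $1$.
\end{lem}

\begin{proof}
Ranks in this proof refer to $P$. We show by induction on odd $k$ that $s\vDash U_k$ if and only if $s$ has rank greater than $k$, or has rank $k$ and satisfies $\varphi$. Since $P_{k+1}$ entails $U_k$ and $U_k$ entails $P_k$, we may assume that $s$ has rank $k$. By induction, $U_j\wedge\neg P_{j+1}$ says that the rank is $j$ and $\varphi$ holds.

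Ranks do not increase along silent steps. A silent path from $s$ on which $P_k$ holds therefore stays at rank $k$, where $\delta$ holds. Hence each modal disjunct of~\eqref{eqn.strict} implies $\varphi$ in $s$.

Conversely, take a witness $s\rtctau s'\maybe s''$ for $\varphi$. All its states up to $s'$ have odd rank. If $s'$ has rank $k$, one of the disjuncts indexed by $l$ holds in $s$. Otherwise the first state of lower rank on the path has an odd rank $j<k$ and satisfies $\varphi$, so the disjunct indexed by $j$ holds. This proves the claim.

It follows that $U$ is a ladder. A state keeps its rank in $U$, unless that rank is odd and $\varphi$ fails, in which case it drops by one. As $\varphi$ fails at even ranks, the new rank is odd exactly where $\varphi$ holds.
\end{proof}

\begin{thm}\label{thm.upper}
Let $\varphi$ be an HMLU formula of length $n$, and let $m=m(\varphi)$.
\begin{enumerate}
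\item $\varphi$ is equivalent to a Boolean combination of at most $m$ PHMLU formulas that has depth at most $m$, size $O(n^3)$ and length $2^{O(n\log n)}$.
\item $\varphi$ is equivalent to a left-positive formula of depth at most $m$, size $O(n^2)$ and length $2^{O(n)}$.
\end{enumerate}
With equal subformulas shared, both can be computed in polynomial time.
\end{thm}

\begin{proof}
Build ladders for the subformulas of $\varphi$ by Lemmas~\ref{lem.and} and~\ref{lem.until}, using~\eqref{eqn.strict} for (1) and~\eqref{eqn.liberal} for (2), and output~\eqref{eqn.nf}. Heights add at a conjunction, and a modality adds at most one to the height for its left argument. So the ladder for a subformula $\varphi'$ has height at most $m(\varphi')<|\varphi'|$.

Consider a conjunction of formulas of lengths $n_1$ and $n_2$. It creates fewer than $n_1+n_2$ disjunctions, each with at most $\min(n_1,n_2)$ disjuncts, and hence $O(n_1n_2)$ subformulas. The products $n_1n_2$ sum to at most $n^2$, because a pair of nodes is counted only at its lowest common ancestor. A modality creates $O(n^2)$ subformulas under~\eqref{eqn.strict} and $O(n)$ under~\eqref{eqn.liberal}. This gives the sizes. The function $f$ of Lemma~\ref{lem.and} can be tabulated by dynamic programming, so the running time is polynomial. The estimates of depth and length are in Appendix~\ref{app.proofs}.
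\end{proof}

\begin{cor}\label{cor.pos}
For every HMLU formula $\varphi$ of length $n$, the formula $\tuple{\tau}\varphi$ has a PHMLU equivalent of size $O(n^3)$. So does $\varphi$ itself if its truth is preserved backwards along silent steps, and in particular if it is positive.
\end{cor}

\begin{proof}
Distribute $\tuple{\tau}$ over~\eqref{eqn.nf}. Under the extra assumption, $\varphi$ is equivalent to $\tuple{\tau}\varphi$.
\end{proof}

\begin{exa}
Neither bound $m$ can be lowered. For the depth, take $\tuple{a}^m\top$. For the number of PHMLU formulas, put $\varphi_1=\tuple{a_1}\top$ and $\varphi_{i+1}=\tuple{a_{i+1}}\top\wedge\neg\varphi_i$. Take a path $s_1\totau\dots\totau s_{m+1}$ in which $s_i$ has an $a_i$-step for $i\le m$. Then $\varphi_m$ changes its truth value $m$ times along the path, while a positive formula changes at most once.
\end{exa}

\begin{exa}
It matters that the input is measured by its length. Put $\beta_0=\top$ and $\beta_{i+1}=\beta_i\tuple{a_{i+1}}\top\vee(\neg\beta_i)\tuple{a_{i+1}}\top$. Take the silent path $2^n-1,\dots,1,0$, and give $p$ an $a_i$-step if the $i$th most significant of its $n$ bits is $1$. By induction, $\beta_i$ holds exactly where that bit is $1$. So $\beta_n$ has size $O(n)$ and changes $2^n-1$ times, and every equivalent just-before formula has at least $2^n-1$ modal subformulas.
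\end{exa}

\subsection{Marked graphs}

The lower bounds in the next two subsections use a single visible action $a$. They share one device for defining sets of states by short formulas.

A \emph{marked graph} is a finite acyclic directed graph in which each vertex carries a set of \emph{marks} from $\{0,\dots,6\}$. We view it as an LTS. The edges are the silent steps, there are extra states $o_6\to_a\dots\to_a o_0$, and $s\to_a o_i$ if the vertex $s$ has mark $i$. Among the extra states, $\chi_i=\tuple{a}^i\top\wedge\neg\tuple{a}^{i+1}\top$ holds only in $o_i$. Define
\[
\theta_0=\bot,\qquad\theta_\ell=(\neg\theta_{\ell-1})\tuple{a}\chi_{\ell\bmod5}.
\]
Then $|\theta_\ell|=O(\ell)$, and for every vertex $s$,
\begin{equation}\label{eqn.clock}
s\vDash\theta_\ell\iff s\nvDash\theta_{\ell-1}\text{ and }(s\text{ has mark }\ell\bmod5\text{, or }s\totau t\vDash\theta_\ell\text{ for some }t).
\end{equation}

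\begin{defi}
A \emph{schedule} assigns a set $I(s)\subseteq\mathbb Z_5$ to each vertex such that
\[
I(s)=O(s)\setminus(I(s)+1).
\]
Here $O(s)$ consists of the marks of $s$ below $5$ and the elements of all $I(t)$ with $s\totau t$. We write $H(s)$ for the largest number of times that $I$ changes along a path from $s$.
\end{defi}

A schedule is a periodic solution of~\eqref{eqn.clock}. The formulas $\theta_\ell$ reach this solution quickly.

\begin{lem}\label{lem.clock}
If $I$ is a schedule and $\ell\ge5(H(s)+1)$, then $s\vDash\theta_\ell$ if and only if $\ell\bmod5\in I(s)$.
\end{lem}

\begin{proof}
We use induction on $h=H(s)$. Let $Y$ be the set of vertices reachable from $s$ without a change of $I$. An edge that leaves $Y$ ends in a vertex with $H<h$, where the claim holds for all $\ell\ge5h$.

The set $I(s)$ contains no two consecutive residues. As $5$ is odd, it omits two consecutive residues, say those of $\ell_0-1$ and $\ell_0$, with $5h<\ell_0\le5h+5$. Then $\ell_0\bmod5\notin O(t)$ for all $t\in Y$. By~\eqref{eqn.clock} and induction along the acyclic graph, $\theta_{\ell_0}$ fails throughout $Y$. So the claim holds on $Y$ for $\ell_0$. Since~\eqref{eqn.clock} and the schedule equation are the same recursion, it follows for all $\ell\ge\ell_0$ by induction on $\ell$ and along the graph.
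\end{proof}

In the simplest case each vertex has exactly one mark below $5$, its \emph{colour}, and every edge keeps the colour or increases it by one modulo $5$. We then call the graph \emph{coloured}. The singletons of the colours form a schedule. So $\theta_{5k}$ defines the vertices of colour $0$ if every path has fewer than $k$ changes of colour.

\subsection{Lower bounds on size}

\begin{thm}\label{thm.size}
For every $n\ge2$ there is an HMLU formula of length $O(n)$, with one visible action, such that every equivalent just-before formula has size at least $(n-1)^2$, and every equivalent Boolean combination of PHMLU formulas has size at least $(n-1)\binom n2$.
\end{thm}

\begin{proof}
Let $G$ have vertices $0,\dots,5n^2-1$, and write $\bar p=p\bmod5n$. It has the edges $p\totau p+1$, and $p\totau q$ whenever $p<q$ and $\bar p=\bar q$. Vertex $p$ has colour $\lfloor\bar p/n\rfloor$ and the extra mark $5+(\bar p\bmod2)$. This graph is coloured, and its paths have fewer than $5n$ changes of colour. Define
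\[
\gamma_{n-1}=\theta_{25n},\qquad\gamma_i=\gamma_{i+1}\tuple{a}\chi_{5+(i\bmod2)}\quad(0\le i<n-1).
\]
Our formula is $\gamma_0$.

In $G$, a vertex $p$ satisfies $\gamma_i$ exactly when $\bar p\le i$. For $i=n-1$ this is Lemma~\ref{lem.clock}. Suppose it holds for $i+1$. From a residue at most $i$ we can walk to residue $i$, which has the required mark. From residue $i+1$, a path within $\gamma_{i+1}$ stays at residue $i+1$, which lacks that mark.

Call $(p,q)$ \emph{critical} if $p<q$, $1\le\bar p\le n-1$ and $\bar q=\bar p-1$. There are $(n-1)\binom n2$ critical pairs, with $(n-1)^2$ different first components. Let $G'$ be $G$ with one critical pair $(p,q)$ added as an edge. We claim that this changes the truth value of $\gamma_0$ somewhere.

The graph $G'$ is still coloured, with the same bound on changes, so $\gamma_{n-1}$ is unaffected. By monotonicity, $\gamma_i$ still holds at all residues at most $i$. The new edge makes $\gamma_{\bar p-1}$ true in $p$. Now suppose that $i\ge1$ and a vertex $v$ of residue $i+1$ satisfies $\gamma_i$ in $G'$. Then the edge $v-1\totau v$ shows that $v-1$ satisfies $\gamma_{i-1}$, since $i+1$ and $i-1$ have equal parity. Repeating this, we find a vertex of residue $1$ that satisfies $\gamma_0$ in $G'$. This proves the claim.

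Let $\Phi$ be a just-before formula equivalent to $\gamma_0$. Take a minimal subformula $\mu$ of $\Phi$ whose truth value in some state differs between $G$ and $G'$. The two systems have the same visible steps and the same relation $\rtctau$. Hence $\mu=\delta\tuple{\tau}\psi$, and a new witness for it has the new edge as its last step. In $G$ we therefore have
\[
p\vDash\delta,\qquad q\vDash\psi,\qquad p\nvDash\mu.
\]
From here on we work in $G$, which has the edges $p-1\totau q$ and $p\totau q+1$.

By the first edge, $\delta$ fails in $p-1$ or $\mu$ holds there. In both cases some modal subformula of $\Phi$ distinguishes $p-1$ from $p$. A modal formula holds on an initial segment of the vertices, so it does this for at most one $p$. This gives the first bound.

If $\Phi$ is a Boolean combination of PHMLU formulas, then $\delta$ is positive and holds in $p-1$. So $p$ is the first vertex where $\mu$ fails. By the second edge, $\psi$ fails in $q+1$. As $\psi$ is convex, $q$ is the last vertex where $\psi$ holds. Thus $\mu$ determines $(p,q)$, which gives the second bound.
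\end{proof}

\subsection{Lower bounds on length}

We now use pairs of states to trace many different branches of a syntax tree.

\begin{thm}\label{thm.exp}
For every $n\ge1$ there is an HMLU formula of length $O(n)$, with one visible action, such that every equivalent just-before formula has length at least $2^n-1$.
\end{thm}

\begin{proof}
For $1\le k\le n+1$ take a path of four vertices with colours $1,2,3,4$, leading from $g_k$ to $g'_k$. For each non-empty $S\subseteq\{1,\dots,n\}$ take vertices $x_S$ and $y_S$ of colour $0$. Write $k=\max S$ and $S'=S\setminus\{k\}$. Both $x_S$ and $y_S$ get an edge from $g'_{k+1}$ and an edge to $g_k$. If $S'\ne\emptyset$, add the edges $x_S\totau x_{S'}$ and $y_S\totau y_{S'}$. Otherwise give $x_S$ the extra mark $5$.

This graph is coloured and its paths have at most $5n+3$ edges. So $\theta_{25n+20}\tuple{a}\chi_5$ holds in every $x_S$ and in no $y_S$. Let $\Phi$ be an equivalent just-before formula.

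A modal formula has \emph{level} $k$ if it holds in $g_{k+1}$ and fails in $g_k$. It has at most one level, since $g_{n+1}\rtctau\dots\rtctau g_1$. Suppose that a modal formula distinguishes $x_S$ from $y_S$. Then it has level $k=\max S$. All proper silent descendants of $x_S$ and $y_S$ are silently reachable from $g_k$. Hence the last step of its witness starts in $x_S$ or $y_S$ itself.

Fix $S$. From the root of $\Phi$, move to an immediate subformula that distinguishes $x_S$ from $y_S$ for as long as there is one. We stop at a modal formula. If $S'\ne\emptyset$, then $x_S$ and $y_S$ agree on both its arguments, and they have the same steps apart from those to $x_{S'}$ and $y_{S'}$. So its right argument distinguishes $x_{S'}$ from $y_{S'}$, and we continue there with $S'$.

The walk ends at a node such that the levels of the modal formulas from the root to that node form exactly the set $S$. Different sets therefore lead to different nodes.
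\end{proof}

For PHMLU we can force more branches, because a convex right argument cannot test for several separated targets at once.

\begin{thm}\label{thm.fact}
For every $n\ge1$, every Boolean combination of PHMLU formulas that is equivalent to $\theta_{52n+10}$ has length at least $n^n$.
\end{thm}

\begin{proof}
\emph{The graph.} Take a path $c_0\totau\dots\totau c_{7n+2}$ in which $c_p$ has mark $p\bmod5$. For $0\le i\le n+1$ and $1\le j\le n$, call $t_{i,j}=c_{2i+5j}$ an \emph{$i$-target} and its predecessor $c_{2i+5j-1}$ an \emph{$i$-guard}. Add vertices $x_\sigma,y_\sigma$ for all words $\sigma$ over $\{1,\dots,n\}$ of length at most $n$, and vertices $z_i,g_i$ for $1\le i\le n+1$. The remaining edges are these.
\begin{itemize}
\item If $|\sigma|=i$, then $x_\sigma$ and $y_\sigma$ have edges to all $i$-guards.
\item If moreover $\sigma=\rho j$, then both have edges to $z_i$ and $x_\rho$, and $x_\sigma$ has an edge to $t_{i,j}$.
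\item $z_i$ has edges to $g_i$, to all $i$-guards and $i$-targets, and to all $y_\rho$ with $|\rho|=i-1$.
\item $g_i$ has edges to all $x_\rho$ with $|\rho|=i-1$.
\end{itemize}
For the empty word $\varepsilon$, give $x_\varepsilon$ the marks $0,3$ and $y_\varepsilon$ the marks $1,3$. Give $g_i$ the marks $2i$ and $2i+2$ modulo $5$. There are no other marks.

Put $I(c_p)=\{p\}$, and define $I$ on the other vertices by the first row of the table. Here $i=|\sigma|$, and all arithmetic is modulo $5$.
\[
\begin{array}{c|cccc}
 & x_\sigma & y_\sigma & z_i & g_i\\ \hline
I-2i & \{0,3\} & \{1,3\} & \{1,4\} & \{0,2\}\\
O-2i & \{0,1,3,4\} & \{1,3,4\} & \{0,1,2,4\} & \{0,1,2,3\}
\end{array}
\]
The value of $I-2i$ is $\{0\}$ at an $i$-target and $\{4\}$ at an $i$-guard. For $|\rho|=i-1$ it is $\{1,3\}$ at $x_\rho$ and $\{1,4\}$ at $y_\rho$. This gives the second row, except that $O(x_\varepsilon)=\{0,3,4\}$. Hence $I$ is a schedule. Paths have at most $10n+1$ edges. By Lemma~\ref{lem.clock}, $\theta_{52n+10}$ holds in $x_\sigma$ and fails in $y_\sigma$ whenever $|\sigma|=n$.

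\smallskip
\emph{Tags.} Let $\mu=\delta\tuple{\alpha}\psi$ be a modal PHMLU formula. For $1\le i,j\le n$, say that $\mu$ has \emph{tag} $(i,j)$ if $\mu$ holds in $z_{i+1}$ but not in $z_i$, and $\psi$ holds in $t_{i,j}$ but in no $i$-guard. Let $\sigma=\rho j$ have length $i$. A formula \emph{separates} $\sigma$ if it distinguishes $x_\sigma$ from $y_\sigma$. It \emph{splits} $\sigma$ if it is not constant on $\{x_\sigma,y_\sigma,z_i\}$.

Suppose that $\mu$ splits $\sigma$. Then it fails in $z_i$ and holds in some $s\in\{x_\sigma,y_\sigma\}$, and hence in $z_{i+1}$. All proper silent descendants of $s$ are silently reachable from $z_i$, and $s$ has no marks. So $\alpha=\tau$, $s\vDash\delta$, and $\psi$ holds in a vertex $w$ that is $s$, $z_i$, $x_\rho$, $t_{i,j}$ or an $i$-guard. We draw three conclusions.

(a) \emph{$\mu$ has no tag other than $(i,j)$.} Let $(i',j')$ be a tag. Then $i'=i$, as $z_{n+1}\rtctau\dots\rtctau z_1$. So $w$ is not an $i$-guard. Each of $s,z_i,x_\rho$ has a path to $t_{i,j'}$ through an $i$-guard, so convexity of $\psi$ leaves only $w=t_{i,j}$. Between two different $i$-targets lies an $i$-guard, so $j'=j$.

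(b) \emph{If $\mu$ separates $\sigma$ but $\delta$ and $\psi$ do not, then $\mu$ has tag $(i,j)$.} In the other vertex of $\{x_\sigma,y_\sigma\}$, $\delta$ holds and $\mu$ fails. So $\psi$ fails in that vertex and in its successors, which include $z_i$, $x_\rho$ and all $i$-guards. As $\psi$ does not separate $\sigma$, it also fails in $s$. Hence $w=t_{i,j}$.

(c) \emph{If $\delta$ and $\psi$ do not split $\sigma$, then $\psi$ distinguishes $x_\rho$ from $y_\rho$.} In $z_i$, $\delta$ holds and $\mu$ fails. So $\psi$ fails in $z_i$ and in its successors, which include $y_\rho$ and all $i$-guards and $i$-targets. As $\psi$ does not split $\sigma$, it also fails in $s$. Hence $w=x_\rho$.

\smallskip
\emph{Counting.} Let $\Phi$ be as in the statement, and let $\sigma=j_1\cdots j_n$. From the root of $\Phi$, descend through subformulas that separate $\sigma$ for as long as possible. We reach a modal formula, which has tag $(n,j_n)$ by (b). Descend further through subformulas that split $\sigma$ for as long as possible. We are again at a modal formula, and if $n>1$ its right argument separates $j_1\cdots j_{n-1}$ by (c). Continue there in the same way until the tag $(1,j_1)$ has been found.

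Every modal formula on this branch splits a non-empty prefix of $\sigma$. By (a), the tags on the branch are exactly $(1,j_1),\dots,(n,j_n)$. So the last node determines $\sigma$, and $\Phi$ has at least $n^n$ nodes.
\end{proof}

\section{Directed Branching Bisimulation beyond Image-Finiteness}\label{sec.hm}

We turn to~\eqref{eqn.hm}. In this section a state is a state of any LTS with actions $A$. We call $p$ and $q$ \emph{equivalent}, written $p\equiv q$, if $\Th(p)=\Th(q)$. By Theorem~\ref{thm.upper} this is the same as $\ThP(p)=\ThP(q)$. Positive theories cannot grow along silent steps, so a silent path between equivalent states consists of equivalent states.

\begin{defi}
A state $p$ \emph{adheres} to a set $Y$ of states if each formula of $\Th(p)$ holds in some member of $Y$. It is a \emph{limit} of $Y$ if it adheres to $\{y\in Y\mid y\not\equiv p\}$. We put
\[
D(r)=\{r'\mid r\rtctau r'\},\qquad
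S_\alpha(r)=\{r''\mid r\rtctau r'\maybe r''\text{ for some }r'\equiv r\}.
\]
\end{defi}

A finite set has no limits. A state that adheres to $Y$ is a limit of $Y$ or is equivalent to a member of $Y$. By Corollary~\ref{cor.pos} and Lemma~\ref{lem.transfer},
\begin{equation}\label{eqn.adh}
\ThP(s)\subseteq\ThP(t)\iff s\text{ adheres to }D(t).
\end{equation}

\begin{thm}\label{thm.hm}
For a state $t$, the equivalence $s\dBisim t\iff\ThP(s)\subseteq\ThP(t)$ holds for all states $s$ of all systems if and only if both of the following hold.
\begin{enumerate}
\item For every $r$ reachable from $t$ and every $\alpha$, the set $S_\alpha(r)$ has no limit.
\item Every limit of $D(t)$ is equivalent to a member of $D(t)$.
\end{enumerate}
\end{thm}

The main work is to show that (1) is necessary, for which we construct many states with the same theory. Given a set $E$ of pairs $(\alpha,v)$, let $[E]$ be a fresh state with exactly the steps $[E]\to_\alpha v$ for $(\alpha,v)\in E$. Fix a state $r$. A pair $(\alpha,v)$ is \emph{admissible} if $v$ adheres to $S_\alpha(r)$. It is \emph{idle} if $\alpha=\tau$ and $v\equiv r$. It is an \emph{exit} if it is not idle and $v\in S_\alpha(r)$. Exits are admissible, and so are idle pairs, since $r\in S_\tau(r)$.

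\begin{lem}\label{lem.fresh}
Let $E$ be a set of admissible pairs. Then $[E]\equiv r$ under either of these conditions:
\begin{itemize}
\item[(a)] each formula of $\ThP(r)$ holds in some $v$ with $(\tau,v)\in E$;
\item[(b)] for each exit $(\alpha,v)$, the state $v$ adheres to $\{v'\mid(\alpha,v')\in E\}$.
\end{itemize}
\end{lem}

\begin{proof}
We show by induction that $w=[E]$ and $r$ agree on PHMLU formulas. Only the modal case $\mu=\delta\tuple{\alpha}\psi$ needs an argument, and we may assume that they agree on $\delta$ and $\psi$.

Let $w\vDash\mu$. If a silent successor of $w$ satisfies $\mu$, then by admissibility so does a member of $S_\tau(r)$, and hence $r$. Otherwise $w\vDash\delta$ and $w\maybe w''\vDash\psi$ for some $w''$. By admissibility, or by induction if $w''=w$, some member of $S_\alpha(r)$ satisfies $\psi$. All states equivalent to $r$ satisfy $\delta$, so $r\vDash\mu$.

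Conversely, let $r\rtctau r'\maybe r''$ witness $r\vDash\mu$. Under (a), a silent successor of $w$ satisfies $\mu$, and hence so does $w$. Assume (b). If $r'\not\equiv r$, the first state $v\not\equiv r$ on the path satisfies $\mu$ and gives an exit $(\tau,v)$. So again a silent successor of $w$ satisfies $\mu$. If $r'\equiv r$, then $w\vDash\delta$, and $(\alpha,r'')$ is idle or an exit. Accordingly, $\psi$ holds in $w$ or in an $\alpha$-successor of $w$, and $w\vDash\mu$.
\end{proof}

\begin{lem}\label{lem.many}
If $S_\alpha(r)$ has a limit, then for every set $X$ of states there is a state $u\equiv r$ that is branching bisimilar to no member of $X$.
\end{lem}

\begin{proof}
Let $p$ be a limit. If $(\alpha,p)$ is idle, then $S_\tau(r)$ has a member not equivalent to $r$, and we let $q$ be one. Otherwise let $q=p$. In both cases $(\alpha,q)$ is admissible and not idle. Let $E$ consist of all exits except the pairs $(\alpha,v)$ with $v\equiv q$.

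In the first case, each formula of $\Th(r)$ holds in the target of a silent exit. By conjoining a formula that is true in $r$ and false in $q$, we can take that exit in $E$. So $E$ satisfies (a) of Lemma~\ref{lem.fresh}. In the second case, $q$ adheres to the members of $S_\alpha(r)$ not equivalent to $q$. If $\alpha=\tau$, we can also discard the members equivalent to $r$, because $q\not\equiv r$. So $E$ satisfies (b). Both conditions persist when pairs are added.

For ordinals $\xi$ define
\[
E_\xi=E\cup\{(\tau,u_\eta),(\tau,v_\eta)\mid\eta<\xi\},\qquad
u_\xi=[E_\xi],\qquad v_\xi=[E_\xi\cup\{(\alpha,q)\}].
\]
By Lemma~\ref{lem.fresh} and induction, all these states are equivalent to $r$. No pair in $E\cup\{(\alpha,q)\}$ is idle. So the proper silent descendants of $u_\xi$, or of $v_\xi$, that are equivalent to $r$ are exactly the $u_\eta$ and $v_\eta$ with $\eta<\xi$.

We show that all these states are pairwise non-bisimilar, which proves the lemma. Assume this for the indices below $\xi$, and let $\eta<\xi$. Both $u_\xi$ and $v_\xi$ silently reach $u_\eta$ and $v_\eta$, whereas neither of the latter two silently reaches a state bisimilar to the other. Hence $u_\xi$ and $v_\xi$ are bisimilar to no earlier state.

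Suppose that $u_\xi\bBisim v_\xi$. The step $v_\xi\to_\alpha q$ is matched by some $u_\xi\rtctau u'\maybe u''$ with $u'\bBisim v_\xi$ and $u''\equiv q$. By what we have just shown, $u'=u_\xi$. So $(\alpha,u'')$ is idle or belongs to $E$. Both contradict the choice of $q$ and $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.hm}]
By Lemma~\ref{lem.transfer}, $s\dBisim t$ always implies $\ThP(s)\subseteq\ThP(t)$.

$\Leftarrow$: Let $r$ be reachable from $t$ and let $p\equiv r$. Since $r$ is not a limit of $S_\tau(r)$, some $\iota\in\Th(r)$ fails in all members of $S_\tau(r)$ not equivalent to $r$. A silent path from $r$ on which $\iota$ holds therefore consists of states equivalent to $r$. This fact is expressed by the formulas $\neg(\iota\tuple{\tau}(\iota\wedge\neg\varphi))$ for $\varphi\in\Th(r)$, so it is also true of paths from $p$. Consequently, for $w\in\{p,r\}$ and every $\psi$,
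\[
w\vDash\iota\tuple{\alpha}\psi\iff\text{some member of $S_\alpha(w)$ satisfies $\psi$}.
\]
Each member of $S_\alpha(p)$ thus adheres to $S_\alpha(r)$, and by (1) it is equivalent to a member of $S_\alpha(r)$. Conversely, let $r''\in S_\alpha(r)$. By (1), some $\psi\in\Th(r'')$ fails in all members of $S_\alpha(r)$ not equivalent to $r''$. Some member of $S_\alpha(p)$ satisfies $\psi$. It is equivalent to a member of $S_\alpha(r)$, and hence to $r''$.

So $S_\alpha(p)$ and $S_\alpha(r)$ agree up to equivalence. It follows that the pairs of equivalent states of which at least one is reachable from $t$ form a branching bisimulation. Now let $\ThP(s)\subseteq\ThP(t)$. By~\eqref{eqn.adh} and (2), $s\equiv r$ for some $r\in D(t)$. Then $s\bBisim r$, and so $s\dBisim t$.

$\Rightarrow$: By~\eqref{eqn.adh}, a limit $s$ of $D(t)$ satisfies $s\dBisim t$, which gives (2). Suppose that (1) fails at $r$. Let $X$ be the LTS of $t$, and take $u\equiv r$ from Lemma~\ref{lem.many}. In a fresh copy of $X$, add a silent step from the copy of $r$ to $u$, and let $s$ be the copy of $t$.

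Adding a silent step between equivalent states changes no theory. To see this, use induction on PHMLU formulas, and consider a witness $x\rtctau x'\maybe x''$ for a modal formula $\mu$ in the new system. Then $x'$ satisfied $\mu$ in the old system: if the last step is the new one, replace it by the trivial step. Old truth of $\mu$ propagates back to $x$, along old steps by Lemma~\ref{lem.transfer} and along the new step by equivalence.

Hence $s\equiv t$. But $s$ reaches $u$, which is bisimilar to no state of $X$. So $s$ is bisimilar to no state of $X$ either, and $s\dBisim t$ fails. This is a contradiction.
\end{proof}

In an image-finite LTS in the sense of~\cite{GG}, all sets $D(r)$ and $S_\alpha(r)$ are finite. We obtain the following strengthening of~\eqref{eqn.hm}.

\begin{cor}\label{cor.onesided}
If the part of the LTS reachable from $t$ is image-finite, then~\eqref{eqn.hm} holds for every $s$.
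\end{cor}

\begin{exa}
The criterion covers more than image-finiteness, even up to bisimilarity. Let $w_0$ have no steps, and for $j\ge1$ let $w_j\totau w_{j-1}$ and $w_j\to_{a_{j\bmod2}}w_0$. Put $\pi_0=\top$ and $\pi_k=\pi_{k-1}\tuple{a_{k\bmod2}}\top$. Then $w_j\vDash\pi_k$ exactly when $j\ge k$.

Suppose that $p$ is a limit of $\{w_j\mid j\ge0\}$. It satisfies every $\pi_k$, since finite sets have no limits. Like all $w_j$, it satisfies every $\neg(\pi_{k+1}\tuple{\tau}\neg\pi_k)$. By induction on paths, all silent descendants of $p$ then satisfy every $\pi_k$. But like all $w_j$, it also satisfies $\tuple{\tau}\neg\pi_1$. So there is no limit.

A state $t$ whose steps are $t\to_{a_0}w_j$ for all $j$ therefore satisfies the criterion. It has infinitely many inequivalent $a_0$-successors, so it is not bisimilar to a state of an image-finite LTS.
\end{exa}

\section{Related Work}

The closest work is that of Geuvers and Golov~\cite{GG}, from which we take PHMLU, directed branching bisimilarity and the two theorems that we sharpen. The equal expressiveness of until and just-before is due to Laroussinie, Pinchinat and Schnoebelen~\cite{LPS}. Van Glabbeek, Luttik and Tr\v{c}ka~\cite{GLT} prove a version with explicit divergence. Cutting a silent path into segments on which only a positive formula has to be checked is an idea from~\cite{GLT,GG}. What we add is that linearly many kinds of segment suffice, and that they remain linearly ordered throughout the induction. We know of no earlier polynomial size bound, and of no earlier lower bound, for these translations.

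Ladders are difference chains in the sense of Hausdorff. Counting alternations, as in Lemma~\ref{lem.and}, is the standard way to construct such chains; see~\cite{CPP,BGKS}. Our bounds on length count branches in the spirit of the games of Adler and Immerman~\cite{AI}, and Theorem~\ref{thm.size} is a fooling-set argument.

Martens and Groote~\cite{MG} construct until-free formulas that distinguish two given states of a finite LTS. Our task is different, since a translation must agree with its input in all systems.

The idea of assuming finiteness of only one of two processes, as in Corollary~\ref{cor.onesided}, appears in van Glabbeek's work on the approximation induction principle~\cite{AIP}; see also~\cite{GF}. Condition (2) of Theorem~\ref{thm.hm} resembles modal saturation~\cite{BRV}. Condition (1) forbids limits instead of requiring them to be present, because the other state is arbitrary.

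\section{Conclusion}

We have determined the cost of expressing HMLU by positive formulas. The size is cubic for Boolean combinations of PHMLU formulas and quadratic for left-positive formulas, and the lengths are $2^{\Theta(n\log n)}$ and $2^{\Theta(n)}$. Both gaps come from the convexity of right arguments in PHMLU. We have not determined the constants in the exponents.

We have also found the exact hypothesis on $t$ under which the directed Hennessy-Milner theorem holds for arbitrary $s$. It would be interesting to know how both results change when divergence is observable.

\appendix
\section{Proofs}\label{app.proofs}

We complete the proof of Theorem~\ref{thm.upper} by estimating depth and length. Let $n$ be the length of the whole input and $c$ a sufficiently large absolute constant. Put $B=cn$ if~\eqref{eqn.strict} is used, and $B=c$ if~\eqref{eqn.liberal} is used.

\begin{lem}
Let $\varphi$ be a subformula of the input, let its ladder have height $h$, and put $d=m(\varphi)-h\ge0$. For $0\le k\le h+1$, the $k$th formula of the ladder has depth at most $d+k$ and length at most $B^{|\varphi|}2^{d+k}$.
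\end{lem}

\begin{proof}
We use induction on $\varphi$. The cases of $\top$ and negation are immediate, as are $k=0$ and $k=h+1$. Otherwise put $W=B^{|\varphi|-1}$ and $Z=W2^{d+k}$. We must bound the length by $BZ$.

For a conjunction, $d$ is the sum of the values for the two conjuncts. By Lemma~\ref{lem.and}, $R_k$ uses only $P_i$ and $Q_j$ with $i,j\le k$, each at most once. So its depth is at most $d+k$, and a geometric sum bounds its length by $O(Z)$.

Let $\varphi=\delta\tuple{\alpha}\psi$. The ladder $P$ for $\delta$, padded if necessary, has height $h\le m(\delta)+1$. Hence $m(\psi)\le d$, and also $m(\delta)-h\le d-1$. Padding raises both the height and the indices by one. So for $1\le i\le h+1$, the formula $P_i$ has depth at most $m(\delta)-h+i\le d+i-1$ and length at most $W2^{d+i}$. The formulas $Q_l$ have depth at most $m(\psi)\le d$, and their total length is at most $W2^{m(\psi)+2}\le2Z$.

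This settles even $k$. For odd $k$ we use induction on $k$. In the definition of $U_k$, the disjunct $P_{k+1}$ has depth at most $d+k$, and all arguments of the displayed modalities have depth at most $d+k-1$. This gives the depth.

The formula $P_k$ is used at most $n$ times in~\eqref{eqn.strict} and twice in~\eqref{eqn.liberal}. Every other $P_i$ with $i\le k+1$, every $Q_l$, and every $U_j$ with odd $j<k$ is used at most once. The number of additional operators is linear in the number of these uses. For large enough $c$ we conclude that
\[
|U_k|\le\tfrac12BZ+\sum_{j<k,\ j\text{ odd}}BW2^{d+j}\le\tfrac12BZ+\tfrac13BZ\le BZ.\qedhere
\]
\end{proof}

Apply the lemma to the whole input. The formula~\eqref{eqn.nf} has depth at most $d+h=m$ and length $O(B^n2^m)$. This is $2^{O(n\log n)}$ under~\eqref{eqn.strict} and $2^{O(n)}$ under~\eqref{eqn.liberal}.

\end{document}
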